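\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\D}{\Delta}
\newcommand{\cD}{\overline{\Delta}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CAT}{\mathrm{CAT}}

\begin{document}
\title[A short proof of Oh's criterion]{A Short Proof of Oh's Hyperbolicity
Criterion for Aleksandrov Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.-G.~Oh proved that an open simply connected Aleksandrov surface is conformally
a disc if it is tiled by triangles of controlled shape whose curvature is
uniformly negative on average. We give a short proof of this theorem in its full
generality. The logarithmic cutoff function of the plane is averaged over the
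sides of the tiling, and the averages are shown to violate an inequality that
comes from Euler's formula.
\end{abstract}
\maketitle

\section{Introduction}\label{S:Intro}
Let $S$ be an open simply connected surface with an intrinsic metric. It is an
\emph{Aleksandrov surface} if near each point, in a suitable complex coordinate
$z$, lengths are computed from an element
\begin{equation}\label{E:rho}
 \rho(z)\,|dz|,
\end{equation}
where $\log\rho$ is a difference of two subharmonic functions and $\rho$ is
locally integrable along rectifiable curves. By a theorem of Huber \cite{Hu}, one
such coordinate can be used on the whole of $S$, and its range is either a disc
or the plane. The surface is called \emph{hyperbolic} in the first case and
\emph{parabolic} in the second.

A \emph{tiling} $\T$ is a locally finite cover of $S$ by triangles, any two of
which meet only in common vertices and common sides. Triangles may have vertices
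at infinity; see Section~\ref{S:Tri}. Write $\theta(v,\D)$ for the angle of a
triangle $\D$ at its vertex $v$, and $T(v)$ for the total angle at $v$. If $\D$
has vertices $v_1,v_2,v_3$, its \emph{angular curvature} is
\begin{equation}\label{E:K}
 K(\D)=2\pi\sum_{i=1}^3\frac{\theta(v_i,\D)}{T(v_i)}-\pi .
\end{equation}
A \emph{cluster} is a union of finitely many triangles of $\T$ that has connected
interior. A \emph{partition} $\PP$ is a family of clusters such that each triangle
of $\T$ lies in exactly one of them. We shall prove the main theorem of \cite{Oh}.

\begin{theorem}[Oh]\label{T}
Let $S$ be an Aleksandrov surface of curvature at most $k\in\mathbb{R}$, with a
tiling $\T$ and a partition $\PP$. Assume that there are $\epsilon>0$ and $M>0$
for which the following hold:
\begin{enumerate}
 \item[\textup{(M1)}] each $Q\in\PP$ consists of at most $M$ triangles;
 \item[\textup{(M2)}] $\sum_{\D\subseteq Q}K(\D)\le-\epsilon\pi$ for each
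   $Q\in\PP$;
 \item[\textup{(R1)}] all angles of all triangles of $\T$ are at least $\epsilon$;
 \item[\textup{(R2)}] if $k>0$, all triangles of $\T$ have perimeter at most
   $(2\pi-\epsilon)k^{-1/2}$.
\end{enumerate}
Then $S$ is hyperbolic.
\end{theorem}

The metric need not be complete, the triangles may be arbitrarily small, and any
number of them may meet at a vertex. Oh used the theorem to extend Nevanlinna's
criterion for regularly ramified line complexes \cite[Chap.~XI]{Ne}, and to prove
a conjecture of Bonk and Eremenko \cite{BE} under the extra hypothesis (R1).

The only earlier proof known to us is the one in \cite{Oh}. It builds a second
conformal metric by solving a Dirichlet problem in every triangle, and proves a
linear isoperimetric inequality for this metric. To do so it turns an arbitrary
Jordan region into a union of triangles, adding or removing one triangle at a
time, and controls the errors by the isoperimetric inequality for surfaces of
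curvature at most $k$. A form of Ahlfors's hyperbolicity criterion then gives the
conclusion.

None of these steps is needed below. We suppose that $S$ is the plane and take the
mean value of the logarithmic cutoff function over each side of the tiling. The
means over two sides of a triangle differ by at most a constant times the square
root of the Dirichlet integral over that triangle (Lemma~\ref{L:Mean}). After
that the proof is a count.

Two ingredients are due to Oh \cite[Section~3]{Oh}: the chord-arc estimate in
Lemma~\ref{L:Shape}(a), and the use of Euler's formula in Lemma~\ref{L:Comb}. We
give shorter proofs of both. The other ideas also have classical models. The cone
used in Lemma~\ref{L:Shape}(b) is Aleksandrov's ruled surface \cite{Al}. The
covering argument in Lemma~\ref{L:Mean} is of the kind used for Besicovitch's
inequality \cite{Be}. Passing from a manifold to a graph by local averages is the
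method of Kanai \cite{Ka}, who worked under bounded geometry. The summation over
levels in Section~\ref{S:Proof} is Dodziuk's proof of the discrete Cheeger
inequality \cite{Do}.

\section{Preliminaries}
\subsection{Curvature at most $k$}\label{S:CAT}
A surface has \emph{curvature at most $k$} if each of its points has a
neighborhood that is a domain $R_k$ in the sense of Aleksandrov \cite{Al}. In
current terminology such a domain is a $\CAT(k)$ space, and hence also a
$\CAT(k')$ space for all $k'\ge k$. We use only the basic comparison property
\cite[Chap.~II.1]{BH}. Take a geodesic triangle of perimeter less than $2\pi$ in a
$\CAT(1)$ space, and its \emph{comparison triangle}, the triangle on the unit
sphere with the same side-lengths. Then the sides of the first triangle are the
unique shortest curves between their ends. Moreover, its angles, and the
distances between points on its sides, do not exceed the corresponding
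quantities in the comparison triangle.

\subsection{Triangles and total angles}\label{S:Tri}
We follow \cite[Section~2]{Oh}. Let $d$ be the distance in the completion
$\overline{S}$ of $S$. Points of $S$ are \emph{finite}, and the other points of
$\overline{S}$ are \emph{at infinity}. A \emph{triangle} $\D$ is obtained from a
closed topological disc $\cD\subseteq\overline{S}$, which is bounded by three
shortest curves and is a domain $R_k$, by deleting those of its vertices that are
at infinity. All its other points are finite. We write $\D^\circ$ for its interior
and $\partial\cD$ for the closed curve formed by its sides.

In a tiling, each side belongs to exactly two triangles. The triangles at a finite
vertex $v$ form a finite cycle, in which neighbors share a side ending at $v$, and
\begin{equation}\label{E:TA}
 T(v)=\sum_{\D\ni v}\theta(v,\D).
\end{equation}
At a vertex at infinity one puts $T(v)=\infty$, so that the corresponding term of
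\eqref{E:K} is zero.

\subsection{Area and notation}\label{S:Area}
The area of $\D$ is $|\D|=\iint_{\D^\circ}\rho^2\,dx\,dy$. It is a standard fact
that this equals the two-dimensional Hausdorff measure of $\D^\circ$ with respect
to $d$. See \cite{Res} and \cite{Fi} for the area of the element \eqref{E:rho},
and \cite[Proposition~1.3]{CHRT} for its agreement with Hausdorff measure.

Each side $e$ is parametrized with constant speed as $e(t)$, $0\le t\le1$. The
mean of a function $u$ over $e$ is
\[
 u_e=\int_0^1u(e(t))\,dt .
\]
It depends neither on the direction of $e$ nor on the triangle in which $e$ is
considered.

From now on $S$, $\T$ and $\PP$ satisfy the hypotheses of Theorem~\ref{T}. These
remain true when $\epsilon$ is decreased, so we assume $\epsilon\le1$. We put
\[
 \sigma=\sin(\epsilon/2),\qquad A=\pi/\sigma^2 .
\]

\section{Three lemmas}
The conditions (R1) and (R2) enter only through the first lemma.

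\begin{lemma}\label{L:Shape}
Let $\D\in\T$ have perimeter $p$.
\begin{enumerate}[\upshape(a)]
 \item Any two points $x,y\in\partial\cD$ are joined by an arc of $\partial\cD$ of
   length at most $A\,d(x,y)$, and each side has length at least $p/(2A)$.
 \item $|\D|\le(2Ap)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are invariant under scaling. Multiply distances by $\sqrt{k}$ if
$k>0$, and by $1/p$ if $k\le0$. Then $\cD$ is a $\CAT(1)$ space and
$p\le2\pi-\epsilon$. By concavity of the sine,
\begin{equation}\label{E:sin}
 \sin r\ge\sigma r/\pi\qquad\text{for }0\le r\le\pi-\epsilon/2 .
\end{equation}
By the triangle inequality, a triangle with vertices on $\partial\cD$ has
perimeter at most $p$, so Section~\ref{S:CAT} applies to it.

(a) If $x$ and $y$ lie on one side, the arc of that side between them has length
$d(x,y)$. Otherwise they lie on two sides issuing from a vertex $v$. Put
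$a=d(v,x)$, $b=d(v,y)$ and $c=d(x,y)$. By (R1), the comparison triangle of $vxy$
has an angle $\gamma\ge\epsilon$ opposite to $c$. The spherical law of cosines
can be written as
\[
 \sin^2\frac c2=\sin^2\frac{a-b}2\,\cos^2\frac\gamma2
               +\sin^2\frac{a+b}2\,\sin^2\frac\gamma2 .
\]
Hence $c/2\ge\sigma\sin\frac{a+b}2$, and \eqref{E:sin} gives $a+b\le Ac$. Taking
for $x$ and $y$ the ends of the side opposite to $v$, we get $p\le(A+1)c\le2Ac$.

(b) Let $e$ be the side opposite to a vertex $v$. For $s,t\in[0,1]$, let $H(s,t)$
be the point of the shortest curve from $v$ to $e(t)$ at distance $s\,d(v,e(t))$
from $v$. Clearly $H$ is $p$-Lipschitz in $s$.

To estimate it in $t$, take the comparison triangle of $v,e(t),e(t')$, and use
polar coordinates $(r,\phi)$ on the sphere centered at the vertex corresponding
to $v$. The opposite side has length at most $p|t-t'|$ and lies in the set
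$r\le p/2\le\pi-\epsilon/2$. On this set the map $(r,\phi)\mapsto(sr,\phi)$
multiplies lengths by at most $\sup(r/\sin r)\le A$, by \eqref{E:sin}. It takes
the side to a curve joining the points that correspond to $H(s,t)$ and $H(s,t')$.
So $d(H(s,t),H(s,t'))\le Ap|t-t'|$ by comparison.

Thus $H$ is a $2Ap$-Lipschitz map of the unit square into the disc $\cD$. It is
onto, because its boundary values run once around $\partial\cD$. Therefore the
two-dimensional Hausdorff measure of $\cD$ is at most $(2Ap)^2$.
\end{proof}

Suppose for the next lemma that $S$ is parabolic, and identify it with
$\mathbb{C}$ carrying an element \eqref{E:rho}. For $R>1$ define
\begin{equation}\label{E:u}
 u(z)=\begin{cases}
  1, & |z|\le1,\\
  1-\log|z|/\log R, & 1\le|z|\le R,\\
  0, & |z|\ge R.
 \end{cases}
\end{equation}
Put $u=0$ at the points at infinity. Since $u$ has compact support in $S$, it is
then continuous on every $\cD$. Gradients below are Euclidean.

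\begin{lemma}\label{L:Mean}
If $e$ and $e'$ are sides of a triangle $\D\in\T$, then
\[
 |u_e-u_{e'}|^2\le16A^6\iint_{\D^\circ}|\nabla u|^2\,dx\,dy .
\]
\end{lemma}

\begin{proof}
Let $e\ne e'$, and parametrize both sides from their common vertex. Define $g$ on
$\partial\cD$ by $g(e(t))=g(e'(t))=t$, and $g=1$ on the third side. By
Lemma~\ref{L:Shape}(a), $g$ has slope at most $2A/p$ with respect to arc length,
and so is $L$-Lipschitz with respect to $d$, where $L=2A^2/p$. McShane's formula
$g(x)=\min_{y\in\partial\cD}\,(g(y)+L\,d(x,y))$ extends it to an $L$-Lipschitz
function on $\cD$.

Consider the continuous map $\Phi=(u,g):\cD\to\mathbb{R}^2$ and the open set
\[
 E=\{(s,t):0<t<1,\ s\text{ lies strictly between }u(e(t))\text{ and }u(e'(t))\}.
\]
The area of $E$ is $\int_0^1|u(e(t))-u(e'(t))|\,dt\ge|u_e-u_{e'}|$. Let
$(s,t)\in E$. The loop $\Phi(\partial\cD)$ meets the horizontal line through
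$(s,t)$ exactly twice. It crosses once upward and once downward, on opposite sides
of $(s,t)$. So it has winding number $\pm1$ about this point, and hence
$(s,t)\in\Phi(\D^\circ)$.

For $0<s<1$, the set $\{u=s\}$ is the circle $|z|=r$ with $r=R^{1-s}$. We have
just shown that $\{t:(s,t)\in E\}$ is contained in the image under $g$ of
$\D^\circ\cap\{|z|=r\}$. This intersection consists of at most countably many
disjoint arcs, and $g$ maps each arc to an interval of length at most $L$ times
the $\rho$-length of the arc. Now integrate in $s$. Since
$|ds|=|\nabla u|\,dr$, we obtain
\[
 |u_e-u_{e'}|\le L\iint_{\D^\circ}\rho\,|\nabla u|\,dx\,dy
 \le L\,|\D|^{1/2}\Bigl(\iint_{\D^\circ}|\nabla u|^2\,dx\,dy\Bigr)^{1/2}.
\]
Finally, $L^2|\D|\le16A^6$ by Lemma~\ref{L:Shape}(b).
\end{proof}

Given a finite union $F$ of triangles of $\T$, call a side \emph{free} if it
belongs to exactly one triangle of $F$.

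\begin{lemma}\label{L:Comb}
If $F$ is a union of $N$ clusters of $\PP$ and has $b$ free sides, then
$\epsilon N\le5b$.
\end{lemma}

\begin{proof}
We may assume $N\ge1$. Let $F$ contain $f$ triangles. Call a finite vertex
\emph{inner} if all triangles at it lie in $F$, and let $n$ be the number of inner
vertices. Sum \eqref{E:K} over $F$. No term $\theta/T$ is negative, and by
\eqref{E:TA} the terms at an inner vertex add up to $1$. So (M2) gives
\[
 2\pi n-\pi f\le\sum_{\D\subseteq F}K(\D)\le-\epsilon\pi N,
 \qquad\text{that is,}\qquad \epsilon N\le f-2n .
\]

The sides of the triangles of $F$ form a graph on the sphere $S\cup\{\infty\}$,
once all vertices at infinity are identified with $\infty$. It has $(3f+b)/2$
edges. It has at most $n+2b+1$ vertices, because a finite vertex that is not inner
is an end of a free side. It has at most $f+b$ faces, because a face other than
the $f$ triangles borders on a free side, and a free side borders on only one such
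face. For any nonempty finite graph on the sphere, connected or not, Euler's
formula shows that vertices minus edges plus faces is at least $2$. Hence
\[
 2\le(n+2b+1)-\tfrac12(3f+b)+(f+b),
\]
and so $f-2n\le5b$.
\end{proof}

\section{Proof of Theorem~\ref{T}}\label{S:Proof}
Suppose that $S$ is parabolic, and let $u$ be the function \eqref{E:u}. For
$Q\in\PP$, let $\alpha_Q$ be the largest and $\beta_Q$ the smallest of the means
$u_e$, where $e$ runs over all sides of all triangles in $Q$. Since $\T$ is locally
finite, only finitely many of these numbers are nonzero.

As $Q$ has connected interior, any two of its triangles are joined by a chain of
at most $M$ distinct triangles of $Q$ in which neighbors share a side. Apply
Lemma~\ref{L:Mean} along such a chain, use the Cauchy--Schwarz inequality, and sum
over $Q$. This gives
\begin{equation}\label{E:osc}
 \sum_Q(\alpha_Q-\beta_Q)^2\le16A^6M\iint_{\mathbb{C}}|\nabla u|^2\,dx\,dy
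 =\frac{32\pi A^6M}{\log R}.
\end{equation}

For $t>0$, let $F_t$ be the union of the clusters with $\alpha_Q>t$. A free side
$e$ of $F_t$ also belongs to a cluster outside $F_t$, so $u_e\le t$. The cluster
$Q$ of $F_t$ that contains $e$ therefore satisfies $\beta_Q\le t<\alpha_Q$. A
cluster contains at most $3M$ sides, so Lemma~\ref{L:Comb} yields
\[
 \epsilon\,\#\{Q:t<\alpha_Q\}\le15M\,\#\{Q:\beta_Q\le t<\alpha_Q\}.
\]
Multiplying by $2t$ and integrating over $t>0$, we get
\[
 \epsilon\sum_Q\alpha_Q^2\le15M\sum_Q(\alpha_Q^2-\beta_Q^2)
 \le30M\sum_Q\alpha_Q(\alpha_Q-\beta_Q).
\]
By the Cauchy--Schwarz inequality and \eqref{E:osc}, any fixed side $e$ satisfies
\[
 u_e^2\le\sum_Q\alpha_Q^2
 \le\Bigl(\frac{30M}{\epsilon}\Bigr)^2\sum_Q(\alpha_Q-\beta_Q)^2
 \le\frac{C(\epsilon,M)}{\log R}.
\]
Let $R\to\infty$. Then $u$ increases to $1$ at every finite point, so $u_e\to1$,
while the right-hand side tends to $0$. This contradiction proves the
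theorem. \qed

\begin{remark}
The curvature bound was used one triangle at a time, and no constant depends on
$k$. So the proof also gives the extension noted in \cite[Section~4]{Oh}, in which
each $\cD$ is a domain $R_{k(\D)}$ and (R2) is imposed with $k=k(\D)$. Oh's
argument has a by-product that ours does not supply, namely a linear isoperimetric
inequality for all Jordan regions in his auxiliary metric.
\end{remark}

\end{document}
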